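\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Reed-Muller codes are as hard to decode as low-dimensional random cyclic codes: a barrier to efficient camellia boosting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reed-Muller (RM) codes achieve capacity, but no polynomial-time algorithm is known to decode them at constant rate from a constant fraction of independent errors. This paper reduces the decoding of random cyclic codes to that problem. Take an RM decoder, at any constant rate and noise level, that does slightly better than returning the received word. We turn it into a decoder for almost every cyclic code of length $n-1=2^m-1$, $m$ prime, and dimension up to $c(\log n/\log\log n)^2$. The new decoder does not need to be told the code. The proof shows that a power map carries almost every such code into the RM code, and then applies camellia boosting. Consequently, if learning parity with noise (LPN) is hard for random cyclic codes, then constant-rate RM codes have no efficient decoder, and the base case asked for in \cite{camellia} cannot be computed efficiently. A second reduction gives independent evidence at rates above $1/2$. Both reductions are unconditional. The hardness conclusion rests on a structured form of LPN, which we do not derive from plain LPN.
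\end{abstract}

Let $n=2^m$. The code $RM(m,r)$ consists of the functions $\F_2^m\to\F_2$ of degree at most $r$. Its rate is bounded away from $0$ and $1$ when $r=m/2+O(\sqrt m)$. The channel is the $\mathrm{BSC}(\epsilon)$ for a fixed $\epsilon\in(0,1/2)$, and algorithms may be randomized.

\begin{definition}
Let $X$ be uniform in $RM(m,r)$ and let $Y=X+Z$, with $Z$ i.i.d.\ $\mathrm{Ber}(\epsilon)$. For a decoder $\hat X$, put $P_{\mathrm{glo}}=\mathbb P(\hat X(Y)\ne X)$ and $P_{\mathrm{bit}}=\max_x\mathbb P(\hat X_x(Y)\ne X_x)$. A $\gamma$-predictor is an algorithm that reads $(Y_x)_{x\ne0}$ and outputs $X_0$ with probability at least $(1+\gamma)/2$.
\end{definition}

Returning $Y$ unchanged gives $P_{\mathrm{bit}}=\epsilon$. Any improvement on this yields a predictor.

\begin{lemma}\label{pred}
A decoder with $P_{\mathrm{bit}}\le\epsilon(1-\gamma)$ gives a $\gamma$-predictor that calls it twice.
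\end{lemma}
\begin{proof}
Run the decoder with $Y_0=0$ and with $Y_0=1$, using the same coins. If the two estimates of $X_0$ agree, output their value. Otherwise output a fair bit. Let $a$ and $b$ be the probabilities that both estimates are right and that both are wrong. The two estimates are independent of $Z_0$. When they differ, the decoder returns either $Y_0$ or its complement, so it errs with probability at least $\epsilon$. Hence
\[
P_{\mathrm{bit}}\ge b+\epsilon(1-a-b)\ge\epsilon-\epsilon(a-b),
\]
and $a-b\ge\gamma$. The predictor succeeds with probability $(1+a-b)/2$.
\end{proof}

Put $N=2^m-1$. Identify $\F_2^m$ with the field $\F=\F_{2^m}$, and let $\Tr:\F\to\F_2$ be the trace.

\begin{definition}
For $K=(k_1,\dots,k_L)\in\Z_N^L$, the code $C_K$ consists of the functions
\[
f(x)=\Tr\big(a_1x^{k_1}+\dots+a_Lx^{k_L}\big),\qquad x\in\F^*,
\]
with $a_1,\dots,a_L\in\F$. A random cyclic code with $L$ components is $C_K$ for uniform $K$.
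\end{definition}

List the coordinates as the powers of a generator $\alpha$ of $\F^*$. Then $C_K$ is the cyclic code whose spectrum is the union of the orbits of the $k_j$ under doubling. Its codewords satisfy a linear recurrence of order at most $Lm$. If $m$ is prime, every nonzero orbit has size $m$. In that case $C_K$ is within total variation $O(L^2m/N)$ of a uniformly drawn binary cyclic code of length $N$ and dimension $Lm$.

\begin{theorem}\label{main}
Let $\ln m\le\lambda\le m^{1/4}$, $s=\sqrt{\lambda m}$ and $1\le L\le10^{-5}m/\lambda^2$. Suppose that we are given a $\gamma$-predictor for $RM(m',r)$ on the $\mathrm{BSC}(\epsilon)$, where
\[
m-2s\le m'\le m-s,\qquad r\ge m'/2-s,\qquad\gamma\ge2^{-s/4}.
\]
Then there is an algorithm, making $n^{1+o(1)}$ calls to the predictor and $\mathrm{poly}(n)$ other operations, with the following property. For all but an $O(1/m)$ fraction of $K\in\Z_N^L$ and for every $f\in C_K$, it recovers $f$ from its output on the $\mathrm{BSC}(\epsilon)$ with probability $1-o(1)$. The algorithm is not given $K$.
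\end{theorem}

The choice $\lambda=\ln m$ covers every constant rate and every advantage $2^{-O(\sqrt m)}$. It allows dimension $Lm$ up to $c(\log n/\log\log n)^2$.

\begin{definition}
For $k\in\Z_N$, let $\wt(k)$ be the number of ones among the $m$ binary digits of its representative in $\{0,\dots,N-1\}$. With $\lambda$ and $s$ as in Theorem \ref{main}, let $\beta=6s/m$ and
\[
w(k)=(1-\beta)^{\wt(k)}(1+\beta)^{m-\wt(k)}.
\]
Expectations and $L^2$ norms of functions of $k$ refer to uniform $k\in\Z_N$. We write $\mu=\E w$.
\end{definition}

The maps $x\mapsto x^{2^i}$ are $\F_2$-linear, so $\Tr(ax^k)$ has degree at most $\wt(k)$. For a unit $t\in\Z_N^*$, the substitution $x\mapsto x^t$ permutes $\F^*$ and replaces $K$ by $tK$. We therefore look for a single $t$ that makes all the weights $\wt(tk_j)$ small.

The function $w$ favors small weights. On the full cube $\{0,1\}^m$, it is the density of $\mathrm{Ber}((1-\beta)/2)^m$ with respect to the uniform measure. Passing to $\Z_N$ removes only the all-ones string, which at most doubles the mean of a nonnegative function. We have $\beta^2m=36\lambda$, and the mean weight under the tilted measure is $m/2-3s$. Using Hoeffding's inequality for the last bound, we get for large $m$
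\begin{equation}\label{basic}
1\le\mu\le2,\qquad\|w\|^2\le2e^{36\lambda},\qquad\E\big[w(k)\mathbf 1\{\wt(k)>m/2-2s\}\big]\le2e^{-2\lambda}.
\end{equation}

\begin{lemma}\label{corr}
For large $m$, all but a $2^{-m/(903\lambda)}$ fraction of the units $u\in\Z_N^*$ satisfy
\[
\E[w(k)w(uk)]\le\mu^2+m^{-2}.
\]
\end{lemma}
\begin{proof}
We approximate $w$ by a function with few frequencies in $\Z_N$, and show that its nonzero frequencies have large additive order.

Let $\mathrm{sq}$ be the $1$-periodic function equal to $1$ on $[0,1/2)$ and to $-1$ on $[1/2,1)$. Doubling modulo $N$ rotates the binary digits. The values $\mathrm{sq}(2^ik/N)$, $i\in\Z_m$, are therefore the digits of $k$ written as signs, and
\[
w(k)=\sum_{A\subseteq\Z_m}\beta^{|A|}\prod_{i\in A}\mathrm{sq}(2^ik/N).
\]
Let $D=\lceil300\lambda\rceil$, and let $w_D$ be the part of this sum with $|A|\le D$. The terms are orthogonal on the full cube, so
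\[
\|w-w_D\|^2\le2\sum_{j>D}\binom mj\beta^{2j}\le2\sum_{j>D}\Big(\frac{36e\lambda}{j}\Big)^j\le2\sum_{j>D}e^{-j}\le2e^{-300\lambda}.
\]

Let $H=m^{8D}$, which is less than $N$ for large $m$, and let $\sigma$ be the Fej\'er mean of degree $H$ of $\mathrm{sq}$. Then $|\sigma|\le1$. Also $|\sigma(\theta)-\mathrm{sq}(\theta)|=O(H^{-1/2})$ whenever $\theta$ is at distance at least $H^{-1/2}$ from $\frac12\Z$. Only an $O(H^{-1/2})$ fraction of the points $k/N$ are closer than that. Since doubling permutes $\Z_N$, it follows that
\[
\|\sigma(2^ik/N)-\mathrm{sq}(2^ik/N)\|=O(H^{-1/4})\qquad\text{for every }i.
\]
Let $v$ be obtained from $w_D$ by replacing $\mathrm{sq}$ with $\sigma$. Replacing one factor at a time gives $\|w_D-v\|=O\big((m+1)^DDm^{-2D}\big)$. Hence, for large $m$,
\begin{equation}\label{approx}
\|w-v\|\le3e^{-150\lambda}.
\end{equation}

The Fourier transform of $v$ on $\Z_N$ is supported on the set $B$ of residues $\sum_{i\in A}h_i2^i$ with $|A|\le D$ and $|h_i|\le H$. We have $|B|=2^{O(D^2\log m)}$. Take a nonzero $b\in B$ and a set $A$ that represents it. Two cyclically consecutive elements of $A$ are at least $m/D$ apart. So some $2^jb$ is congruent to an integer $b'$ with $0<|b'|\le DH2^{m-m/D}$. The additive order $d$ of $b$ therefore satisfies
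\[
d=\frac{N}{\gcd(b',N)}\ge\frac{N}{|b'|}\ge\frac{2^{m/D}}{2DH}.
\]
For a uniform unit $u$, the residue $ub$ is uniform among the $\varphi(d)\ge\sqrt{d/2}$ elements of order $d$.

Call $u$ bad if $a+ub=0$ for some $a,b\in B$ with $b\ne0$. Since $D^3\log m=o(m)$, a union bound shows that the fraction of bad units is at most
\[
2^{-m/(2D)+O(D^2\log m)}\le2^{-m/(3D)}\le2^{-m/(903\lambda)}.
\]
If $u$ is not bad, then
\[
\E[v(k)v(uk)]=\sum_{a+ub=0}\hat v(a)\hat v(b)=(\E v)^2.
\]
By Cauchy--Schwarz, \eqref{basic} and \eqref{approx}, replacing $v$ with $w$ changes each side by $O(e^{18\lambda-150\lambda})=o(m^{-2})$.
\end{proof}

\begin{lemma}\label{embed}
Let $L\le10^{-5}m/\lambda^2$. For all but an $O(1/m)$ fraction of $K\in\Z_N^L$, there is a unit $t$ such that $\wt(tk_j)\le m/2-2s$ for every $j$.
\end{lemma}
\begin{proof}
Define
\[
S(K)=\frac1{\varphi(N)}\sum_{t\in\Z_N^*}\ \prod_{j=1}^L\frac{w(tk_j)}{\mu}.
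\]
The $k_j$ are independent and uniform, so $\E S=1$ and
\[
\E S^2=\frac1{\varphi(N)}\sum_{u\in\Z_N^*}\Big(\frac{\E[w(k)w(uk)]}{\mu^2}\Big)^L.
\]
Apply Lemma \ref{corr}, and for its exceptional units use $\E[w(k)w(uk)]\le\|w\|^2\le2^{53\lambda}$. This gives
\[
\E S^2\le(1+m^{-2})^L+2^{53\lambda L-m/(903\lambda)}=1+O(1/m).
\]
By Chebyshev's inequality, $S>1/2$ with probability $1-O(1/m)$.

Let $S'$ be the contribution to $S$ of those $t$ for which some $\wt(tk_j)$ exceeds $m/2-2s$. By \eqref{basic}, $\E S'\le2Le^{-2\lambda}\le2/m$. So $S'<1/2$ with probability $1-O(1/m)$. Whenever $S>S'$, the required $t$ exists.
\end{proof}

The next lemma is the camellia boosting of Abbe and Sandon \cite{camellia}, in the algorithmic form suggested in their Remark 5. We prove the version that we need.

\begin{lemma}\label{boost}
Let $m'<m$, $\rho=2^{m'-m}$ and $\gamma\ge8\rho$. Let $g\in RM(m,r)$ be observed through the $\mathrm{BSC}(\epsilon)$ at the points of $\F^*$. For any $x\in\F^*$, one can compute $g(x)$ with error probability at most $4\rho/\gamma^2+e^{-m}$, using $\lceil32m/\gamma^2\rceil$ calls to a $\gamma$-predictor for $RM(m',r)$.
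\end{lemma}
\begin{proof}
Suppose first that $Y=g+Z$ is also observed at $0$. To produce a vote, draw a uniform injective linear map $A:\F_2^{m'}\to\F$ and a uniform $h\in RM(m',r)$. Run the predictor on $(Y_{x+Av}+h(v))_{v\ne0}$ and add $h(0)$ to its answer. Score the vote $1$ if it equals $g(x)$, and $-1$ otherwise.

The word $v\mapsto g(x+Av)+h(v)$ is uniform in $RM(m',r)$. The mean score given $A$ and $Z$ is therefore a function $Q_A(Z)\in[-1,1]$ with $\E_ZQ_A\ge\gamma$. It depends only on the noise in the petal $P_A=\{x+Av:v\ne0\}$. Each point lies in $P_A$ with probability at most $\rho$.

Let $Q=\E_AQ_A$, and expand in the orthonormal Fourier basis of the noise. For $T\ne\emptyset$, Cauchy--Schwarz gives
\[
\hat Q(T)^2=\big(\E_A[\mathbf 1\{T\subseteq P_A\}\,\hat Q_A(T)]\big)^2\le\rho\,\E_A\hat Q_A(T)^2.
\]
Summing over $T$ gives $\mathrm{Var}(Q)\le\rho$. Thus $Q(Z)\ge\gamma/2$ except with probability $4\rho/\gamma^2$.

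Now replace the unobserved $Y_0$ by $0$. This affects only the petals that contain $0$, so it lowers the mean score given $Z$ by at most $2\rho\le\gamma/4$. When that mean is at least $\gamma/4$, Hoeffding's inequality shows that the majority of $\lceil32m/\gamma^2\rceil$ independent votes fails with probability at most $e^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y$ be the noisy version of $f$. Let $\mathcal L$ be the set of binary sequences of period dividing $N$ that satisfy a linear recurrence of order at most $Lm$. It contains $(f(\alpha^i))_{i\ge0}$.

For each unit $t$, the algorithm does the following.
\begin{enumerate}
\item It applies the procedure of Lemma \ref{boost} to the word $x\mapsto y(x^t)$, at the $2Lm$ points $x$ with $x^t\in\{1,\alpha,\dots,\alpha^{2Lm-1}\}$.
\item It extends these $2Lm$ bits by their shortest linear recurrence, found by the Berlekamp--Massey algorithm \cite{massey}. It keeps the resulting sequence if it lies in $\mathcal L$.
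\end{enumerate}
It then returns the kept sequence closest to $y$. Since $\gamma^{-2}\le2^{s/2}=n^{o(1)}$, the number of calls is $n^{1+o(1)}$.

Take $K$ and $t$ as in Lemma \ref{embed}. On $\F^*$ we have $f(x^t)=\Tr(\sum_ja_jx^{tk_j})$. This is the restriction of a function on $\F$ of degree at most
\[
m/2-2s\le m'/2-s\le r.
\]
The unit $t$ depends only on $K$, so the permuted noise is still i.i.d. Lemma \ref{boost} applies with $\rho\le2^{-s}$. All $2Lm$ bits are thus correct, except with probability $2Lm(4\cdot2^{-s/2}+e^{-m})=o(1)$. A sequence with a recurrence of order at most $Lm$ is the shortest-recurrence extension of its first $2Lm$ terms. So $f$ is kept with probability $1-o(1)$.

It remains to check the final selection. The difference of two distinct members of $\mathcal L$ is periodic, nonzero, and satisfies a recurrence of order at most $2Lm$. It has no run of $2Lm$ zeros, so its weight over one period is at least $d=\lfloor N/(2Lm)\rfloor$. A fixed competitor is therefore at least as close to $y$ as $f$ with probability at most $(4\epsilon(1-\epsilon))^{d/2}$. Since $|\mathcal L|=2^{O(m^2)}$, with probability $1-o(1)$ the word $f$ is the unique closest member of all of $\mathcal L$.
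\end{proof}

Decoding $C_K$ is an instance of LPN with $Lm$ unknowns and $N$ samples, in which the sample vectors are the successive states of a shift register.

\begin{definition}
The cyclic LPN hypothesis at noise $\epsilon$ is the following statement. Let $L=\lfloor m^{3/4}\rfloor$, let $K$ be uniform, and let $f$ be uniform in $C_K$. No $\mathrm{poly}(n)$-time algorithm, given $K$ and the output of $f$ on the $\mathrm{BSC}(\epsilon)$, recovers $f$ with probability at least $0.99$ for infinitely many primes $m$.
\end{definition}

\begin{corollary}\label{hard}
Assume the cyclic LPN hypothesis at noise $\epsilon$. Consider any sequence of codes $RM(m,r)$ with $m\to\infty$ and $r\ge m/2-m^{0.55}$, which includes every sequence of constant rate. Let $\gamma_m=2^{-m^{0.55}/4}$. Then these codes have no polynomial-time $\gamma_m$-predictor, and every polynomial-time decoder satisfies
\[
P_{\mathrm{bit}}>\epsilon(1-\gamma_m)\qquad\text{for all large }m.
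\]
\end{corollary}
\begin{proof}
By Lemma \ref{pred}, it suffices to treat predictors. Suppose that one works for infinitely many such codes $RM(m',r)$. For large $x$, the interval $[x-x^{0.525},x]$ contains a prime \cite{bhp}. Take such a prime $m$ for $x=m'+\frac32(m')^{0.55}$. With $\lambda=m^{0.1}$ we have $s=m^{0.55}$, and for large $m'$ all the conditions of Theorem \ref{main} hold with $L=\lfloor m^{3/4}\rfloor$.

Given $m$, the algorithm can try every admissible pair $(m',r)$ with a polynomial time limit. Extra candidates from $\mathcal L$ do not affect the final selection. This contradicts the hypothesis.
\end{proof}

At rates above $1/2$ there is a second obstruction, which does not involve cyclic codes. The bilinear code is the subcode of $RM(m,2)$ made of the functions $(v,x)\mapsto\langle v,Mx\rangle$, where $v\in\F_2^r$, $x\in\F_2^{m-r}$ and $M$ is any binary $r\times(m-r)$ matrix.

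\begin{theorem}\label{bil}
Suppose that $RM(m,r)$ has rate tending to $R\in(1/2,1)$ and a polynomial-time decoder with $P_{\mathrm{glo}}=o(1)$ on the $\mathrm{BSC}(\epsilon)$. Then the bilinear code has a polynomial-time decoder with vanishing error on the $\mathrm{BSC}((1-\delta)/2)$, for some $\delta=n^{-1/4}2^{-\Theta(\sqrt m)}$.
\end{theorem}
\begin{proof}
Choose $a>0$ such that a standard Gaussian exceeds $a/2$ with probability $\epsilon$. Put $\eta=a2^{-r/2}$ and $\delta=m\eta$. Since $r=m/2+\Theta(\sqrt m)$, this $\delta$ has the stated form.

Write each received bit as a sign $b$. Its mean is $\delta\xi$, where $\xi=(-1)^{\langle v,Mx\rangle}$. Independently at each position, replace $b$ by a real number drawn from the density
\[
\frac{e^{-(z^2+\eta^2)/2}}{\sqrt{2\pi}}\Big(\cosh(\eta z)+\frac b\delta\,\mathbf 1\{|z|\le m\}\sinh(\eta z)\Big).
\]
This is nonnegative because $\tanh(\eta m)\le\delta$. It integrates to $1$ because the second term is odd. Averaged over $b$, it agrees with the density of $\mathcal N(\eta\xi,1)$ on $[-m,m]$. Up to total variation $ne^{-\Omega(m^2)}$, we therefore hold the array $\eta(-1)^{\langle v,Mx\rangle}$ plus i.i.d.\ standard Gaussian noise.

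Apply the orthogonal Walsh--Hadamard transform in $v$. The noise keeps its law, and the signal becomes $a\mathbf 1\{u=Mx\}$. Thresholding at $a/2$ gives the output of the word $\mathbf 1\{u=Mx\}$ on the $\mathrm{BSC}(\epsilon)$. This word is a product of $r$ affine forms, so it lies in $RM(m,r)$. Add a uniform codeword, decode, subtract that codeword, and read off $M$.
\end{proof}

{\bf Remarks.}
(1) Below capacity, optimal decoding of constant-rate RM codes has vanishing error \cite{kudekar,reeves,focs,camellia,pfister}. At constant noise, efficient decoding is known for degrees up to order $\sqrt m$ \cite{ssv}, and at constant rate for the tensor variant of \cite{tensor}. Remark 5 of \cite{camellia} reduces efficient decoding to a base case with advantage $2^{-c\sqrt m}$. Under its hypothesis, Corollary \ref{hard} excludes that base case for every $c$, however far the rate is below capacity.

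(2) The cyclic description of RM codes is classical \cite{klp}. The closest earlier use of RM codes as containers for other decoding problems that we know of is \cite{blrs}, which builds expanders on which noisy $k$-XOR is easy; see also \cite{ost}. Those instances are designed to have low degree, whereas Lemma \ref{embed} applies to almost every member of a random ensemble. Without the power map, $C_K$ lies in a punctured RM code of rate $R$ only with probability about $R^L$. A union bound over $t$ thus shows that power maps cannot go beyond $L=O(m)$. So the range in Theorem \ref{main} is within a factor $O((\log\log n)^2)$ of the limit of this embedding.

(3) Decoding $C_K$ is the problem behind fast correlation attacks on shift registers \cite{ms}. The attacks that we know for prime $m$, namely information-set decoding and methods of the type in \cite{bkw}, take time $n^{\Omega(L/\log m)}$. The algebraic decoder of \cite{kopparty} needs exponents of size $O(\sqrt n)$. Some condition on $m$ is necessary. If $m$ has a divisor $a$ with $5\log_2m\le a\le m/L$, then each coset of $\F_{2^a}^*$ carries a code of dimension at most $La$, and exhaustive search decodes it. The corollary needs only the weaker hypothesis in which $K$ is kept secret.

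(4) Exhaustive search decodes the bilinear code down to bias $n^{-1/2+o(1)}$. The efficient decoders for second-order RM codes in \cite{sp,dumer} stop at $n^{-1/4}$, up to logarithmic factors, and we know of nothing better for the bilinear subcode. The passage to Gaussians followed by a rotation in Theorem \ref{bil} is borrowed from reductions between planted problems \cite{bb}.

(5) These results fall short of a hardness proof from a standard assumption. The cyclic LPN hypothesis is formulated here and has received less scrutiny than plain LPN. It can give only quasi-polynomial lower bounds, since $|C_K|\le n^L$. Embedding by a permutation cannot work for plain LPN. Indeed, a uniform $k\times n$ generator matrix can be permuted into a fixed code of rate $R$ with probability at most $n!\,2^{-k(1-R)n}$, which vanishes once $k\ge(\log_2n)/(1-R)$.

\end{document}
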